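\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rps}{\rho_{\mathrm{ps}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\numberwithin{equation}{section}

\title{Convex pieces of rotation sets in hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
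For an open and dense set of homeomorphisms isotopic to the identity on a closed oriented surface of genus $g>1$, we show that the rotation set is a union of at most $g\,6^{(g+1)/2}$ convex sets, and that $5^{\lfloor (g-1)/2\rfloor}$ of them may be needed. The previous bounds were $2^{5g-3}$ and $2^{\lfloor g/2\rfloor}$. Genericity cannot be dropped: in every genus $g>1$ there is a continuous flow whose rotation set is not even a countable union of convex sets.
\end{abstract}

\maketitle

\section{Introduction}

The rotation set of a surface homeomorphism isotopic to the identity records the average homological displacements of long pieces of orbit. On the torus it is convex \cite{MZ}, and much of toral rotation theory rests on this fact.

In higher genus convexity fails, and Alonso, Brum and Passeggi \cite{ABP} asked what simple structure could take its place. They proved that on a $C^0$ open and dense set the rotation set is a union of at most $2^{5g-3}$ convex sets containing zero, and gave examples that need $2^{\lfloor g/2\rfloor}$. Later, Garc\'ia-Sassi, Guih\'eneuf and Lessa \cite{GGL} described the set of rotation vectors of the ergodic measures of an arbitrary homeomorphism. Guih\'eneuf \cite{G1,G2} showed that the rotation set is a finite union of convex sets whenever it spans the whole homology, with an optimal bound on their number. To our knowledge the generic bounds have not been improved, and the general case has remained open.

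This leaves two questions.

\smallskip
How many convex sets are needed for a generic homeomorphism?

Do finitely many suffice for every homeomorphism?
\smallskip

We nearly determine the exponential rate in the first, and answer the second in the negative.

\begin{thmmain}
Let $\Sigma$ be a closed oriented surface of genus $g>1$. For a $C^0$ open and dense set of homeomorphisms isotopic to the identity, the rotation set is a union of at most $g\,6^{(g+1)/2}$ rational polyhedra containing zero. On a non-empty open set, at least $5^{\lfloor (g-1)/2\rfloor}$ convex sets are needed.

There is also a homeomorphism of $\Sigma$, isotopic to the identity, whose rotation set is not a countable union of convex sets.
\end{thmmain}

The upper bound is smaller than $2^{5g-3}$ in every genus. The base of the exponential growth, previously known to lie between $\sqrt2$ and $32$, now lies between $\sqrt5\approx2.24$ and $\sqrt6\approx2.45$. We do not determine its exact value. Our non-generic example is only continuous, and we do not know whether there is a smooth one.

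\subsection{Definitions and Results}

Let $\pi:\D\to\Sigma$ be the Poincar\'e covering and $\Gamma$ its deck group. Each $f\in\Homeo_0(\Sigma)$ has a canonical lift $F$, which commutes with $\Gamma$ and moves points a bounded distance. Fix a bounded fundamental domain. If $x$ and $y$ lie in its translates by $\gamma$ and $\gamma'$, the \emph{displacement} from $x$ to $y$ is $[x,y]=[\gamma']-[\gamma]\in H_1(\Sigma;\R)$. The \emph{rotation set} is
$$\rho(f)=\left\{\lim_i\frac{[x_i,F^{n_i}(x_i)]}{n_i}:\ x_i\in\D,\ n_i\to\infty\right\}.$$
Using $\varepsilon$-pseudo-orbits of $F$ in place of orbits gives a compact set $\rho_\varepsilon(f)$. The \emph{pseudo-rotation set} is $\rps(f)=\bigcap_{\varepsilon>0}\rho_\varepsilon(f)$; see \cite{GK} for the torus.

As in \cite{ABP}, let $\cA_0(\Sigma)\subset\Homeo_0(\Sigma)$ be the set of axiom A diffeomorphisms with zero-dimensional non-wandering set whose stable and unstable manifolds meet transversally. We use three known facts.
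\begin{enumerate}
\item[(A1)] The set $\cA_0(\Sigma)$ is dense in $\Homeo_0(\Sigma)$, and each of its elements has a $C^0$ neighbourhood on which $\rho$ is constant \cite{SS,Ni}; see \cite[\S1.1]{ABP}.
\item[(A2)] For $f\in\cA_0(\Sigma)$ the set $\rho(f)$ is star-shaped about $0$ \cite[Theorem 5.5]{ABP}.
\item[(A3)] Every $f\in\cA_0(\Sigma)$ has the shadowing property: for each $\delta>0$ there is $\varepsilon>0$ such that every $\varepsilon$-pseudo-orbit stays within $\delta$ of an orbit \cite{Ro}.
\end{enumerate}

Let $N(g)$ be the least $N$ such that $\rho(f)$ is a union of $N$ convex sets for every $f\in\cA_0(\Sigma)$. By (A1), this many suffice on an open and dense set and are needed on a non-empty open set. So $N(g)$ is the optimal generic bound.

\begin{theorem}\label{t.bounds}
For every $f\in\cA_0(\Sigma)$, the set $\rho(f)$ is a union of at most $g\,6^{(g+1)/2}$ rational polyhedra containing $0$. Moreover,
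$$5^{\lfloor (g-1)/2\rfloor}\le N(g)\le g\,6^{(g+1)/2}.$$
\end{theorem}

For the pseudo-rotation set no genericity is needed.

\begin{theorem}\label{t.pseudo}
For every $f\in\Homeo_0(\Sigma)$, the set $\rps(f)$ is a union of at most $N(g)$ convex sets containing $0$. In particular, so is $\rho(f)$ whenever $f$ has the shadowing property.
\end{theorem}

For the rotation set itself it is.

\begin{theorem}\label{t.counter}
There are a continuous flow on $\Sigma$ and linearly independent $v_1,v_2\in H_1(\Sigma;\R)$ such that the time-one map $f$ satisfies
$$\rho(f)=\{xv_1+yv_2:\ x,y\ge0,\ \sqrt x+\sqrt y\le1\}.$$
This set is not a countable union of convex sets. Moreover, the sets $\{[z,F^n(z)]/n: z\in\D\}$ do not converge in the Hausdorff topology.
\end{theorem}

The last assertion answers a question raised in \cite[\S2.1]{ABP}.

\subsection{Structure of the article}

Section \ref{s.pre} replaces $f$ by a finite graph on a brick decomposition, a tool from Brouwer theory \cite{LS}. Section \ref{s.trivial} discards the classes of this graph that live in periodic disks. Section \ref{s.annular} attaches a simple closed curve to each remaining class and merges the annular classes into boundedly many. These two reductions follow the plan of \cite{ABP}, with different proofs. The principle that topological crossings force connections also appears in \cite{ABP,GGL,G1}.

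The gain comes from Proposition \ref{p.local}, which says that consecutive classes in a maximal chain have adjacent curves. Section \ref{s.count} uses it to count maximal chains, by comparing a forward and a backward random walk. Section \ref{s.pseudo} proves Theorem \ref{t.pseudo}. Section \ref{s.ex} contains the examples for the lower bound and for Theorem \ref{t.counter}.

\section{Preliminaries}\label{s.pre}

\subsection{Brick graphs}

Take the cell decomposition dual to a fine triangulation of $\Sigma$. Its closed $2$-cells, and their lifts to $\D$, are the \emph{bricks}. Distinct bricks that meet share an edge, so every union of bricks is a subsurface. We identify a set of bricks with its union, and say that two such sets \emph{overlap} if they have a brick in common. Complementary components are always closed up, so that they too are unions of bricks.

A \emph{brick graph} for $f$ is a locally finite, $\Gamma$-invariant directed graph $G$ on the bricks of $\D$ such that:
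\begin{enumerate}
\item[(G1)] there is an arrow $\beta\to\beta'$ whenever $F(\beta)\cap\beta'\neq\emptyset$;
\item[(G2)] for each $\beta$, the set $\varphi(\beta)$ of its successors is connected, and so is the set $\varphi^{-1}(\beta)$ of its predecessors.
\end{enumerate}
The arrows required by (G1) form a brick graph $G_f$. By (G1), adjacent bricks have a common successor and a common predecessor. Hence $\varphi$ and $\varphi^{-1}$ take connected sets of bricks to connected sets. Reversing the arrows gives a brick graph for $f^{-1}$, so each statement below has a \emph{dual}.

The quotient of $G$ is a finite graph on the bricks of $\Sigma$. A \emph{class} is a strongly connected component of the quotient that contains a cycle. We write $\Lambda\preceq\Lambda'$ if a path leads from $\Lambda$ to $\Lambda'$. A \emph{chain} is a totally ordered set of classes.

A cycle of length $n$ lifts to a path from some $\beta$ to $\gamma\beta$, and has rotation vector $[\gamma]/n$. Let $\rho(\Lambda)$ be the convex hull of the rotation vectors of the cycles in $\Lambda$. It is a rational polyhedron, since the simple cycles suffice to span it. For a family $\cF$ of classes put
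$$\rho(\cF)=\conv\bigcup_{\Lambda\in\cF}\rho(\Lambda),\qquad \rho_0(\cF)=\conv\big(\{0\}\cup\rho(\cF)\big).$$

Define $\rho(G)$ like $\rho(f)$, with paths in place of orbit segments. A path splits into cycles lying in a chain of classes, plus a bounded number of arrows. Conversely, a path can follow given cycles of a chain for any prescribed proportions of its length. Therefore
\begin{equation}\label{e.chains}
\rho(G)=\bigcup_{\cC\text{ chain}}\rho(\cC);
\end{equation}
compare \cite{Zi} and \cite[Theorem 3.1]{ABP}.

Orbits give paths in $G_f$, and paths in $G_f$ give pseudo-orbits whose jumps are at most the diameter of a brick. So by (A3), $\rho(G_f)=\rho(f)$ when $f\in\cA_0(\Sigma)$ and the bricks are small.

\subsection{Futures and pasts}

A set $U$ of bricks is \emph{attracting} if $\varphi(U)\subset U$, and \emph{repelling} if $\varphi^{-1}(U)\subset U$. The \emph{future} $X(\Lambda)$ of a class consists of the bricks of $\Sigma$ that can be reached from it. The \emph{past} $Y(\Lambda)$ is defined dually. Thus $\Lambda\preceq\Lambda'$ if and only if $X(\Lambda)$ and $Y(\Lambda')$ overlap. A \emph{lift} of a subsurface is a connected component of its preimage in $\D$.

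\begin{lemma}\label{l.dich}
For each class $\Lambda$ one of the following holds.
\begin{enumerate}
\item $X(\Lambda)$ is connected, and its lifts are attracting and have non-trivial stabilizers. Each unbounded complementary component of a lift is repelling.
\item $X(\Lambda)$ is contained in an attracting union of disjoint closed disks, made of bricks, which $\varphi$ permutes cyclically.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a cycle of $\Lambda$ to a path $\beta_0\to\beta_1\to\cdots$ with $\beta_{i+n}=\gamma\beta_i$. Let $X_i$ be the lift of $X(\Lambda)$ containing $\beta_i$. The sets $\varphi^i(\beta_0)$ are connected and their projections cover $X(\Lambda)$. So every component of $X(\Lambda)$ is the projection of some $X_i$, and $\varphi(X_i)\subset X_{i+1}$. By equivariance the stabilizers $H_i$ of the $X_i$ satisfy
$$H_0\subset H_1\subset\dots\subset H_n=\gamma H_0\gamma^{-1}.$$

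If $H_0$ is not abelian, it has two elements with crossing axes. Then any two connected $H_0$-invariant sets meet, so $X_1=X_0$.

If $H_0$ is infinite cyclic, it is generated by the class of a simple closed curve, so it is the full stabilizer of its axis. Hence $\gamma\in H_0$ and $X_n=X_0$. The $X_i$ are $H_0$-invariant bands, ordered from left to right, and $F$ preserves this order. The sequence $X_i$ is thus monotone and periodic, so again $X_1=X_0$.

In these two cases $X(\Lambda)$ is connected and $X_0$ is attracting. Let $Z$ be an unbounded complementary component of $X_0$. The set $\varphi^{-1}(Z)$ is connected and does not overlap $X_0$. It overlaps $Z$, because $Z$ contains arbitrarily large balls. So $\varphi^{-1}(Z)\subset Z$, and (1) holds.

If $H_0$ is trivial, all the $X_i$ are compact. The same argument shows that $\varphi^{-1}$ sends the unbounded complementary component of $X_{i+1}$ into that of $X_i$. So $\varphi$ sends the disk obtained by filling the holes of $X_i$ into the corresponding disk for $X_{i+1}$. These disks and their translates are nested or disjoint, and the maximal ones give (2).
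\end{proof}

\section{Bounding the number of convex sets: trivial classes}\label{s.trivial}

From here to the end of Section \ref{s.count}, we fix $f\in\cA_0(\Sigma)$ and a brick decomposition with $\rho(G_f)=\rho(f)$.

A \emph{sink} is a class that is an attracting union of disjoint closed disks. Its rotation set is a single point. A \emph{source} is defined dually. A class is \emph{essential} if it satisfies Lemma \ref{l.dich}(1) and its dual.

\begin{lemma}\label{l.collapse}
There is a brick graph $G$ with $\rho(G)=\rho(f)$ in which every class satisfying Lemma \ref{l.dich}(2) is a sink, and dually. In particular, every class is a sink, a source, or essential.
\end{lemma}

\begin{proof}
Among the brick graphs with rotation set $\rho(f)$, choose one whose quotient has the fewest strongly connected components, counting those without cycles. Suppose that $\Lambda$ satisfies Lemma \ref{l.dich}(2), and let $U$ be the union of the disks. Whenever $\varphi(\beta)$ overlaps a lift $D$ of $U$, add arrows from $\beta$ to all bricks of $D$.

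Condition (G2) persists. Indeed, the new $\varphi(\beta)$ is the old one together with disks that it overlaps, and the new set of predecessors of a brick of $D$ is the old $\varphi^{-1}(D)$.

Once a path enters a lift of $U$, the disks it visits afterwards are determined. So every new path ends within bounded distance of an old path with the same origin and length, and the rotation set is unchanged.

In the new graph $U$ is strongly connected. By minimality it already was, so $\Lambda=U$ is a sink. The argument for pasts is dual.
\end{proof}

We fix this graph $G$. The next result plays the role of \cite[Proposition 6.1]{ABP}.

\begin{proposition}\label{p.trivial}
For every chain $\cC$ there is a chain $\cC'$ of essential classes with $\rho(\cC)\subset\rho(\cC')$.
\end{proposition}

\begin{proof}
We may assume that $\cC$ is maximal. Only its last class can be a sink, and only its first can be a source. Suppose that the last one is a sink $U$, with $\rho(U)=\{v\}$. A brick adjacent to $U$ has a successor in $U$, so some other class precedes $U$. By maximality, $U$ has a predecessor $\Lambda$ in $\cC$. Since $\Lambda$ is not a sink, it satisfies Lemma \ref{l.dich}(1).

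If $\Lambda$ is not a source, put $X'=X(\Lambda)$. If it is, let $X'$ consist of the bricks of $X(\Lambda)$ not in $\Lambda$. In the second case every brick adjacent to $\Lambda$ lies in $X(\Lambda)$, so we have removed disjoint disks from the interior of $X(\Lambda)$. In both cases $X'$ is attracting and connected, its lifts have non-trivial stabilizers, it contains $U$, and it overlaps no source.

Hence some finite connected set $\alpha$ of bricks of $\pi^{-1}(X')$ overlaps two different lifts $D,D'$ of $U$. Let $D_n$ and $D_n'$ be the lifts containing $\varphi^n(D)$ and $\varphi^n(D')$. They are different, because $\varphi$ permutes the lifts of $U$. The connected set $\varphi^n(\alpha)$ overlaps both, so it contains a brick outside $D_n$ and adjacent to it. This brick lies over no sink, since adjacent bricks have a common successor.

We obtain a path of length $n$ from $\alpha$ to this brick. It avoids all sinks and sources, and has displacement $nv+O(1)$. Letting $n\to\infty$ and arguing as for \eqref{e.chains}, we find a chain $\cC_1$ of essential classes in $X'$ with $v\in\rho(\cC_1)$. All of them follow $\Lambda$, so we can replace $U$ by $\cC_1$. A source is then removed by the dual argument.
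\end{proof}

Let $\cE$ be the set of essential classes with $\rho(\Lambda)\ne\{0\}$. From \eqref{e.chains}, Proposition \ref{p.trivial} and (A2) we get
\begin{equation}\label{e.ess}
\rho(f)=\bigcup_{\cC\subset\cE\text{ chain}}\rho_0(\cC).
\end{equation}
We assume $\cE\neq\emptyset$, as otherwise $\rho(f)=\{0\}$.

\section{Bounding the number of convex sets: annular classes}\label{s.annular}

\subsection{Marks and axes}

For a brick $x$ of $\D$ over a class $\Lambda\in\cE$, put $\Lambda(x)=\Lambda$, and let $X_x$ and $Y_x$ be the lifts of $X(\Lambda)$ and $Y(\Lambda)$ that contain $x$. We write $x\leadsto y$ if there is a path from $x$ to $y$, possibly of length zero. In that case $X_y\subset X_x$ and $Y_x\subset Y_y$.

\begin{lemma}
For each $\Lambda\in\cE$ there are a brick $x$ over $\Lambda$ and a lift $\ell$ of a simple closed geodesic such that $\Stab(\ell)$ preserves $X_x$ and $Y_x$.
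\end{lemma}

\begin{proof}
Choose $x\leadsto\gamma x$ with $\gamma\neq1$. Since $X_x$ is attracting and $Y_{\gamma x}$ is repelling, $\gamma$ preserves $X_x$ and $Y_x$. If the axis of $\gamma$ crosses its translate by $\eta\in\Gamma$, then $X_x$ meets $\eta X_x$, so the two are equal. The same holds for $Y_x$.

Let $A$ be the connected component, containing the axis of $\gamma$, of the union of all translates of that axis. By induction along crossings, $\Stab(A)$ preserves $X_x$ and $Y_x$. The graph $\pi(A)$ carries a non-contractible loop, so it contains an essential simple closed curve. Take for $\ell$ the axis of a corresponding element of $\Stab(A)$.
\end{proof}

Fix such a pair $(x,\ell)$ for each $\Lambda\in\cE$. The translates $\eta x$ are the \emph{marks} of $\Lambda$, and the \emph{axis} of $\eta x$ is $\ell(\eta x)=\eta\ell$. We say that $\Lambda$ \emph{lies on} the geodesic $\pi(\ell)$. A subset of $\D$ \emph{reaches} a side of a geodesic if it accumulates on the open arc of $\partial\D$ on that side.

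\begin{lemma}\label{l.cross}
Let $x,y$ be marks and $\ell=\ell(y)$. Then $\Lambda(x)\preceq\Lambda(y)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X_x$ reaches both sides of $\ell$;
\item[(b)] $X_x$ is invariant under $\Stab(\ell)$, and $X_x$ and $Y_y$ reach a common side of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise $X_x$ and $Y_y$ do not overlap, so a boundary line of $X_x$ separates them. This line lifts an essential closed curve, and its endpoints cut $\partial\D$ into two closed arcs. One arc contains the limit set of $X_x$. The other contains that of $Y_y$, including the endpoints of $\ell$. This rules out (a).

In case (b) the line is invariant under $\Stab(\ell)$. It therefore has the same endpoints as $\ell$, and no side is reached by both sets.
\end{proof}

By (a), two classes whose geodesics cross precede each other, which is impossible for distinct classes. So the geodesics on which the classes of $\cE$ lie are pairwise disjoint, and there are at most $3g-3$ of them.

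\subsection{Classes on the same geodesic}

Fix one of these geodesics $c$ and a lift $\ell$ of it, and call its sides $L$ and $R$. The marks with axis $\ell$ of a given class on $c$ form one $\Stab(\ell)$-orbit. Let $x$ be one of them. The class is \emph{open on the side $s$} if both $X_x$ and $Y_x$ reach $s$. It is \emph{annular} if it is open on neither side.

By Lemma \ref{l.cross}(b), at most one class is open on a given side. By (a) and its dual, a class open on both sides is the only class on $c$.

If $\Lambda(x)$ is annular, then
\begin{equation}\label{e.line}
\rho(\Lambda(x))\subset\R[c].
\end{equation}
Indeed, if $x\leadsto\gamma x$ with $\gamma\ne1$, the fixed points of $\gamma$ are limit points of both $X_x$ and $Y_x$, so $\gamma\in\Stab(\ell)$. The rotation vectors of such cycles, and of contractible ones through $x$, are dense in $\rho(\Lambda(x))$.

A mark $y$ is \emph{exterior on the side $s$} if its axis is different from $\ell$ and lies on the side $s$, or if its axis is $\ell$ and its class is open on $s$. In both cases $X_y$ and $Y_y$ reach $s$. The remaining marks are called \emph{inner}. They are the marks with axis $\ell$ of the annular classes on $c$. For an inner mark $x$ put
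\begin{align*}
\In(x)&=\{s:\ y\leadsto x\text{ for some $y$ exterior on }s\},\\
\Out(x)&=\{s:\ x\leadsto y\text{ for some $y$ exterior on }s\}.
\end{align*}
These sets depend only on the class of $x$. If $y\leadsto x$ with $y$ exterior on $s$, then $Y_x$ reaches $s$. Moreover, $X_y$ contains $X_x$, so it is invariant under $\Stab(\ell)$.

Point (3) of the next lemma is our counterpart of the forcing theorem of \cite[\S7]{ABP}.

\begin{lemma}\label{l.types}
Let $x,x'$ be inner marks.
\begin{enumerate}
\item $\In(x)\cap\Out(x')=\emptyset$.
\item If $\In(x)=\{L\}$ and $\Out(x)=\{R\}$, then the same holds for $x'$. The roles of $L$ and $R$ can be exchanged.
\item Suppose $\In(x)=\In(x')$ and $\Out(x)=\Out(x')$. Let $\Lambda\in\cE$ be any class other than the annular classes on $c$. Then $\Lambda$ has the same order relations with $\Lambda(x)$ as with $\Lambda(x')$.
\end{enumerate}
\end{lemma}

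\begin{proof}
(1) Suppose $L\in\In(x)\cap\Out(x')$. Then $Y_x$ and $X_{x'}$ reach $L$. Since both classes are annular, $X_x$ and $Y_{x'}$ do not reach $L$, and the classes are different. By Lemma \ref{l.cross}(b), $\Lambda(x')\prec\Lambda(x)$, so $X_x$ and $Y_{x'}$ do not overlap. Both are invariant under $\Stab(\ell)$, so one lies to the left of the other. By duality we may assume that $X_x$ is on the left.

Take $x'\leadsto y$ with $y$ exterior on $L$, and let $Z$ be the complementary component of $X_x$ that reaches $L$. It is repelling and does not contain $x'$, so it does not contain $y$.

On the other hand, $Y_y$ contains $Y_{x'}$ and reaches $L$. So it crosses $X_x$, and $\Lambda(x)\preceq\Lambda(y)$. Hence $X_y$ lies in a lift of $X(\Lambda(x))$. This lift reaches $L$, so it differs from $X_x$ and lies in $Z$. Thus $Z$ contains $y$, a contradiction.

(2) By (1) and duality it suffices to show that $\In(x')\neq\emptyset$. Take $y\leadsto x$ with $y$ exterior on $L$. The set $X_y$ reaches $L$, and it contains $X_x$, which reaches $R$. By Lemma \ref{l.cross}(a), $y_0\leadsto x'$ for some mark $y_0$ of $\Lambda(y)$. If $y_0$ is exterior we are done.

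Suppose that $y_0$ is inner. Then $X_{y_0}$ is invariant under $\Stab(\ell)$, so it meets $X_y$ and equals it. Since its class is annular, $Y_{y_0}$ reaches neither side. The lift $Y_y$ reaches $L$, so it lies in the left complementary component of $Y_{y_0}$. That component is attracting, so it contains $x$.

As $X_x$ reaches $R$, it must cross $Y_{y_0}$. Hence $\Lambda(x)\preceq\Lambda(y)$, and the two classes coincide. Then $Y_x=Y_{y_0}$, which is impossible because $Y_x$ reaches $L$.

(3) If $\Lambda\prec\Lambda(x)$, then $y\leadsto x$ for a mark $y$ of $\Lambda$. This mark is exterior on some side $s\in\In(x)=\In(x')$. So $X_y$ is invariant under $\Stab(\ell)$, and both $X_y$ and $Y_{x'}$ reach $s$. Lemma \ref{l.cross}(b) gives $\Lambda\prec\Lambda(x')$. The other relation is dual.
\end{proof}

The \emph{type} of an annular class is the set $\In(x)\cup\Out(x)$. By (1), annular classes on $c$ of the same type have the same sets $\In$ and $\Out$.

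\subsection{Nodes}

On each geodesic, choose one representative of each non-empty type that occurs. These representatives and the open classes are the \emph{nodes}. They form a subset $\cN\subset\cE$, with the induced order.

For a chain $\cC\subset\cN$, let $\cC^*$ consist of $\cC$ and of all annular classes that have the same geodesic and type as a member of $\cC$. Let $\cF_c$ be the family of all annular classes on $c$.

\begin{proposition}\label{p.pieces}
The set $\rho(f)$ is the union of the sets $\rho_0(\cF_c)$ and of the sets $\rho_0(\cC^*)$, where $\cC$ ranges over the maximal chains of $\cN$.
\end{proposition}

\begin{proof}
Call a family \emph{reduced} if it has at most one annular class on each geodesic. By \eqref{e.line}, the sets $\conv(\{0\}\cup\rho(\Lambda))$ with $\Lambda\in\cF_c$ are segments of one line through $0$, so any union of them is convex. Hence, for any $\cF\subset\cE$, the set $\rho_0(\cF)$ is the union of the sets $\rho_0(\cF')$ over the reduced subfamilies $\cF'\subset\cF$.

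An annular class of empty type is comparable only with annular classes on its own geodesic, so a reduced chain containing it is a singleton. By Lemma \ref{l.types}(3), a reduced family with no class of empty type is a chain if and only if it is one after its annular classes are replaced by their representatives. The statement now follows from \eqref{e.ess}.
\end{proof}

Replace each geodesic by parallel copies, one for each node on it. Place them from left to right in the following order, skipping those that are absent:
$$\text{open on }L,\qquad\text{type }\{L\},\qquad\text{type }\{L,R\},\qquad\text{type }\{R\},\qquad\text{open on }R.$$
The nodes now have pairwise disjoint essential simple closed curves, and each mark of a node determines a lift of its curve. The complementary components of these curves are the \emph{regions}. A \emph{cover} is a pair of nodes $\Lambda\prec\Lambda'$ with no node strictly between them.

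\begin{proposition}\label{p.local}
If $\Lambda\prec\Lambda'$ is a cover, then some region is adjacent to the curves of both $\Lambda$ and $\Lambda'$.
\end{proposition}

\begin{proof}
Take marks $x\leadsto x'$ of $\Lambda$ and $\Lambda'$. Let $z$ be a mark of a node whose lifted curve separates those of $x$ and $x'$. We claim that $\Lambda\preceq\Lambda(z)$.

Put $\ell=\ell(z)$, with $x$ on the left and $x'$ on the right. Then $x$ is inner or exterior on $L$, and $x'$ is inner or exterior on $R$. There are four cases.

\emph{Both are exterior.} Then $X_x\supset X_{x'}$ reaches both sides of $\ell$, and Lemma \ref{l.cross}(a) applies.

\emph{Only $x$ is exterior.} Then $L\in\In(x')$. As $z$ is to the left of $x'$, its class is open on $L$ or has type $\{L\}$. In the second case $L\in\In(z)$, by Lemma \ref{l.types}(1). Either way $Y_z$ reaches $L$, and Lemma \ref{l.cross}(b) applies.

\emph{Only $x'$ is exterior.} Then $R\in\Out(x)$, so $X_x$ reaches $R$. If the class of $z$ is open on $R$, Lemma \ref{l.cross}(b) applies. Otherwise $z$ has type $\{R\}$ and $x$ has type $\{L,R\}$. Since the types differ, Lemma \ref{l.types}(2) forces $\Out(x)=\{L,R\}$, and Lemma \ref{l.cross}(a) applies.

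\emph{Both are inner.} Then $x,z,x'$ have types $\{L\}$, $\{L,R\}$, $\{R\}$. By Lemma \ref{l.types}(2), either $\In(z)$ or $\Out(z)$ equals $\{L,R\}$. In the first case $L\in\In(x)\subset\In(x')$, and in the second $R\in\Out(x')\subset\Out(x)$. Both contradict the types, so this case does not occur.

This proves the claim. Dually, $\Lambda(z)\preceq\Lambda'$, so $\Lambda(z)$ is $\Lambda$ or $\Lambda'$. List the lifted curves of $x$ and $x'$ and those that separate them, in order. Each belongs to $\Lambda$ or $\Lambda'$, so two consecutive ones belong to different nodes. They are adjacent to a common region.
\end{proof}

\section{Bounding the number of convex sets: counting chains}\label{s.count}

Each node has two \emph{sides}, those of its curve, and each side belongs to one region. A region that is not an annulus is called \emph{large}. At most $6g-6$ sides belong to large regions. A region with $n$ sides has $n-2\le-\chi$, so
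\begin{equation}\label{e.euler}
\sum_{\text{large regions}}(n-2)\le2g-2.
\end{equation}

For each cover $\Lambda\prec\Lambda'$, use Proposition \ref{p.local} to fix a side of $\Lambda$ and a side of $\Lambda'$ in a common region. We say that the cover \emph{leaves} the first side, \emph{enters} the second, and is \emph{carried} by the region. An annulus carries at most one cover. The \emph{steps} of a maximal chain are its consecutive pairs, which are covers. A step is \emph{large} if a large region carries it.

\begin{proposition}\label{p.count}
At most $(6g-6)\,6^{(g-1)/2}$ maximal chains of $\cN$ have a large step.
\end{proposition}

\begin{proof}
Put $u=\sqrt6$, and let $\cC$ be such a chain. Its \emph{initial side} is the side that its first large step leaves. The earlier steps are recovered by following covers carried by annuli backwards for as long as possible. So $\cC$ is determined by its part from the initial side onwards.

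\smallskip
\emph{Two random walks.} The forward walk, standing at a side, chooses uniformly one of the $j$ covers that leave it, and so enters a side $\sigma$ of a new node. If no cover leaves either side of this node, it stops. If covers leave just one of the two sides, it goes on from that side. If covers leave both, it crosses to the opposite side with probability $q_j$ and stays at $\sigma$ with probability $1-q_j$, where
$$q_1=\tfrac5{12},\qquad q_j=\tfrac13\quad(j\ge2).$$
Let $P(\cC)$ be the probability that the walk started at the initial side of $\cC$ follows $\cC$ to its end. Define the backward walk and $Q(\cC)$ dually. Summing over starting sides gives $\sum P(\cC)\le6g-6$ and $\sum Q(\cC)\le6g-6$.

We shall prove that
\begin{equation}\label{e.PQ}
P(\cC)\,Q(\cC)\ge u^{-(2g-2)}.
\end{equation}
This suffices, because then the Cauchy--Schwarz inequality bounds the number of chains by
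$$u^{g-1}\sum\sqrt{P(\cC)Q(\cC)}\le(6g-6)\,u^{g-1}.$$

\smallskip
\emph{Costs and tokens.} Fix $\cC$. The \emph{cost} of a choice is the inverse of its probability, and costs multiply. No choice is made during a step carried by an annulus, or on arrival from one.

Divide the large steps of $\cC$ into \emph{runs}: maximal strings of consecutive steps, each leaving the side that the previous one entered. A run lies in one region. It has an \emph{entry} side, an \emph{exit} side, and possibly \emph{intermediate} sides. The forward cost of a step, including the choice to cross or stay, is charged to the side it enters. The backward cost is charged to the side it leaves.

Give each side a forward token and a backward token, each worth a factor $\sqrt u$. We shall pay all costs with tokens, using none twice. In a large region with $n$ sides we shall use the tokens of at most $n-2$ sides. By \eqref{e.euler}, this proves \eqref{e.PQ}.

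Consider a cover that leaves a side of a run and is not a step of $\cC$. It enters a side of a node outside $\cC$, and we call this side a \emph{forward alternative}. A node outside $\cC$ covers at most one node of $\cC$, so each forward alternative arises only once. \emph{Backward alternatives} are defined dually. Each alternative pays with its token of the same name.

Put $\lambda_j=j\,u^{-(j-1)/2}$. Then $\lambda_1=1$, and $\lambda_j$ decreases for $j\geq2$. Hence, for all $j$,
\begin{equation}\label{e.lambda}
\lambda_j\le\frac2{\sqrt u},\qquad\frac{\lambda_j}{1-q_j}\le\frac3{\sqrt u}.
\end{equation}

\smallskip
\emph{Intermediate sides.} Suppose the forward walk arrives at the intermediate side $\sigma$ after choosing among $j$ covers, and the backward walk after choosing among $k$. The cost is $jk$. It is multiplied by $1/(1-q_j)$ if a cover leaves the opposite side, and by $1/(1-q_k)$ if a cover enters the opposite side.

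The $j-1$ forward and $k-1$ backward alternatives reduce $jk$ to $\lambda_j\lambda_k$. By \eqref{e.lambda}, this number times either one of the extra factors is at most $6/u=u$. We pay it with the two tokens of $\sigma$.

If both extra factors occur, the second is at most $12/7<u$, and we pay it with the two tokens of the opposite side. That side lies on no run and is not an alternative, so its tokens are unused.

\smallskip
\emph{Exit sides.} Suppose the forward walk arrives at the exit side $\sigma$ after choosing among $j$ covers. If no cover leaves $\sigma$, the cost is $j$, and there are $j-1$ forward alternatives. Otherwise the cost is $j/q_j$, and there are at least $j$ forward alternatives, counting those that arise from $\sigma$ itself.

If the run is not the last one in its region, we also use the two tokens of $\sigma$. This is enough, since \eqref{e.lambda} and $1/q_1=12/5$ give
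$$j\le u\cdot u^{(j-1)/2},\qquad j/q_j\le u\cdot u^{j/2}.$$

Suppose the run is the last one in its region. Then none of these alternatives is a backward alternative. Indeed, the node of such an alternative lies above the penultimate node of the run, and not below its last node. Any node of $\cC$ covering it therefore comes after the run, and has no side on a run in this region. So we may use both tokens of each alternative, and none of $\sigma$. This is enough, since
$$j\le u^{j-1},\qquad j/q_j\le u^{j}.$$

\smallskip
\emph{Entry sides} are treated dually, with the first run of the region in place of the last.

\smallskip
In a region that contains a run, the first entry side and the last exit side keep their tokens. In a large region with no run, tokens are taken only from sides that are both entered and left by covers. If there is such a side, follow covers of the region upwards and downwards from it as far as possible. This gives two different sides that keep their tokens. In all cases at most $n-2$ sides pay.
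\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t.bounds}]
We count the sets in Proposition \ref{p.pieces}, all of which are rational polyhedra containing $0$.

A maximal chain $\cC$ with no large step consists of nodes in consecutive positions on one geodesic $c$. If all of them are annular, then $\cC^*\subset\cF_c$, and $\rho_0(\cC^*)$ is not needed. Otherwise $\cC$ contains an open class. That class is in an extreme position, so $\cC$ is obtained from it by following covers carried by annuli for as long as possible. There are at most two such chains on each geodesic.

Adding the sets $\rho_0(\cF_c)$ and the chains of Proposition \ref{p.count}, we need at most
$$3(3g-3)+(6g-6)\,6^{(g-1)/2}\le g\,6^{(g+1)/2}$$
sets. The inequality holds because $9(g-1)\le6^{(g+1)/2}$.
\end{proof}

\section{Pseudo-rotation sets}\label{s.pseudo}

The perturbation in the next lemma is of the kind used to prove that shadowing is generic \cite{PP}. We use \cite[Lemma 13]{NS}: given distinct points $p_i$ and distinct points $q_i$ in $\Sigma$, finitely many of each, with $d(p_i,q_i)<\delta$ for a small $\delta$, there is a diffeomorphism within $2\pi\delta$ of the identity that sends each $p_i$ to $q_i$.

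\begin{lemma}\label{l.realize}
For each $f\in\Homeo_0(\Sigma)$ there are $f_n\in\cA_0(\Sigma)$ such that $\rho(f_n)$ converges to $\rps(f)$ in the Hausdorff topology.
\end{lemma}

\begin{proof}
Take a decomposition whose bricks, and their images under $f$, have diameter less than a small $\eta$. For $\varepsilon$ small enough, $\varepsilon$-pseudo-orbits give paths in $G_f$. So $\rps(f)\subset\rho(G_f)$.

Choose a square $Q_\beta$ in the interior of each brick $\beta$ of $\Sigma$. For each arrow $e:\beta\to\beta'$ choose a vertical strip $V_e$ of $Q_\beta$. Choose also a horizontal rectangle $H_e$ in the interior of $\beta'$ that crosses $Q_{\beta'}$, sticks out at both ends, and misses its top and bottom. Take the $V_e$ pairwise disjoint, and likewise the $H_e$.

There is a homeomorphism $h$, within $O(\eta)$ of the identity, such that $h\circ f$ maps each $V_e$ onto $H_e$ and vertical sides to vertical sides. To build it, shrink the disks $f(V_e)$ to tiny disks, move these into the $H_e$ by the cited lemma, and expand them again.

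Let $f'$ be close enough to $h\circ f$. For each arrow $\beta\to\beta'$, every arc crossing $Q_\beta$ from left to right has a subarc whose image under $f'$ crosses $Q_{\beta'}$ from left to right. So every finite path of $G_f$ is followed by an orbit of $f'$. By (A1) we can take $f'\in\cA_0(\Sigma)$, and then
$$\rps(f)\subset\rho(G_f)\subset\rho(f')\subset\rho_{O(\eta)}(f).$$
The compact sets on the right decrease to $\rps(f)$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pseudo}]
By (A2), each $\rho(f_n)$ in Lemma \ref{l.realize} is a union of $N(g)$ compact convex sets containing $0$. They are uniformly bounded. Along a subsequence each of them converges, and the limits are convex sets containing $0$ whose union is $\rps(f)$. If $f$ has the shadowing property, then $\rps(f)=\rho(f)$.
\end{proof}

\section{Examples}\label{s.ex}

\subsection{Five convex sets for every two handles}

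We prove the lower bound in Theorem \ref{t.bounds}. It is trivial for $g=2$, so assume $k=\lfloor(g-1)/2\rfloor\ge1$. By Theorem \ref{t.pseudo}, it suffices to find a flow whose time-one map has a pseudo-rotation set needing $5^k$ convex sets. We assemble it from two kinds of parts.

A \emph{stream} starts as $S^1\times[0,1]$ with the vector field $\psi\,\partial_t$. Here $\psi\ge0$ vanishes exactly on the boundary and on two round disks with disjoint projections to $S^1$. We remove a smaller open disk from each of the two. The fixed set then has four components, each containing one boundary circle: the \emph{bottom}, the \emph{top} and two \emph{islands}. Every other orbit goes from the bottom to an island, from an island to the top, or from the bottom to the top.

A \emph{tube} is $\R/\Z\times[0,6]$ with the vector field $\omega(s)\partial_\theta+v(s)\partial_s$. Here $v\geq0$ vanishes exactly on $[0,1]\cup\{3\}\cup[5,6]$. The function $\omega$ vanishes near $0$ and $6$, maps each of $[0,1]$ and $[5,6]$ onto $[0,1]$, and has $\omega(3)=3$.

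A \emph{block} consists of two streams $S,S'$ joined by three tubes:
\begin{itemize}
\item tube 1 runs from the first island of $S$ to the bottom of $S'$;
\item tube 2 runs from the second island of $S$ to the first island of $S'$;
\item tube 3 runs from the top of $S$ to the second island of $S'$.
\end{itemize}
We glue so that the result is oriented and the $\theta$-circles are oriented as the boundary of $S$. Let $e_1,e_2,e_3$ be their homology classes.

Put $k$ blocks in a row, gluing the top of each $S'$ to the bottom of the next $S$. Join the first bottom to the last top by an annulus whose interior orbits go from the former to the latter. The resulting surface has genus $2k+1$. If $g$ is even, thicken the first bottom to a band of fixed points and attach a handle there. Let $f$ be the time-one map.

The chain recurrent classes of $f$ are of two kinds. First come the fixed sets $O_0,\dots,O_k$ at the ends of the blocks. Then tube $j$ of each block gives three classes $B_j$, $M_j$, $A_j$. They are the sets $s\in[0,1]$, $s=3$ and $s\in[5,6]$, the first and last taken together with the adjacent fixed set. In block $i$, the connections between classes are generated by
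$$O_{i-1}\to B_1,B_2\to B_3,\qquad B_j\to M_j\to A_j,\qquad A_1\to A_2,A_3\to O_i.$$

Fix small neighbourhoods of these classes. For small $\varepsilon$, an $\varepsilon$-pseudo-orbit spends all but boundedly many steps in them, and visits them in an order compatible with this acyclic diagram \cite{Co}. Its average displacement over a long stay is close to $[0,1]e_j$ near $B_j$ or $A_j$, to $3e_j$ near $M_j$, and to $0$ near $O_i$. Conversely, for every $\varepsilon$, each path of the diagram is followed by $\varepsilon$-pseudo-orbits with any such averages and any proportions of time.

There are five maximal paths through a block:
$$B_1M_1A_1A_2,\quad B_1M_1A_1A_3,\quad B_2M_2A_2,\quad B_1B_3M_3A_3,\quad B_2B_3M_3A_3.$$
Let $K\subset\R^3$, in the coordinates $e_1,e_2,e_3$, be the union of the corresponding convex hulls
$$\conv(0,3e_1,e_2),\ \ \conv(0,3e_1,e_3),\ \ [0,3e_2],\ \ \conv(0,e_1,3e_3),\ \ \conv(0,e_2,3e_3).$$
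Write $y^{(i)}$ for the homology class with coordinates $y$ in block $i$. Then
$$\rps(f)=\Big\{\sum_{i=1}^k t_iy_i^{(i)}:\ y_i\in K,\ t_i\ge0,\ \sum t_i\le1\Big\}.$$

Put $\|q\|=\inf\{t>0:q\in tK\}$. The five points
$$p_1=(\tfrac32,\tfrac12,0),\quad p_2=(\tfrac32,0,\tfrac12),\quad p_3=(0,3,0),\quad p_4=(\tfrac12,0,\tfrac32),\quad p_5=(0,\tfrac12,\tfrac32)$$
satisfy $\|p_r\|=1$. The midpoints of the pairs $p_1p_3$, $p_2p_4$ and $p_3p_5$ have $\|q\|=2$, $\frac43$ and $2$. The other seven midpoints have three positive coordinates, so $\|q\|=\infty$.

For $w\in\{1,\dots,5\}^k$ put $p_w=\frac1k\sum_ip_{w_i}^{(i)}\in\rps(f)$. We claim that the midpoint of $p_w$ and $p_{w'}$ is not in $\rps(f)$ when $w\ne w'$. Write this midpoint as $\frac1k\sum q_i^{(i)}$. Then $\|q_i\|\ge1$ for all $i$, with at least one strict inequality.

Suppose it equals $\sum t_iy_i^{(i)}$ as above. Relations among disjoint curves are generated by the boundaries of their complementary components. So the only relations among our $3k$ classes say that $e_1+e_2+e_3$ is the same in all blocks. Hence
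$$q_i/k-t_iy_i=\lambda_i(1,1,1),\qquad\sum\lambda_i=0.$$
Each $y_i$ has a zero coordinate and each $q_i$ has non-negative coordinates, so $\lambda_i\geq0$. Therefore all $\lambda_i$ vanish, and $\sum t_i\ge\frac1k\sum\|q_i\|>1$, a contradiction.

A convex subset of $\rps(f)$ thus contains at most one of the $5^k$ points $p_w$. This completes the proof of Theorem \ref{t.bounds}. \qed

\begin{rem}
If the tubes join the top of $S$ to the bottom of $S'$, and islands to islands, a block has six maximal paths, matching the base in Proposition \ref{p.count}. However, two of the six convex hulls are then contained in others, because both ends of a tube rotate along the same line. Our count ignores coincidences of this kind.
\end{rem}

\subsection{A rotation set that is not a countable union of convex sets}

We prove Theorem \ref{t.counter}. The construction combines two classical devices: slowing down a toral flow near a stopping set, as in \cite{Ox}, and gluing two tori along a slit. The orbits that pass from one torus to the other will be delayed at a sparse sequence of scales.

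Let $h$ be a Denjoy homeomorphism of the circle. It has a unique invariant probability $\mu$, which has no atoms. Let $I$ be a gap of the support of $\mu$. Its iterates are disjoint and their lengths tend to $0$. Fix a point $p$ in the support, disjoint closed intervals $J,J'\subset I$, and a point $x_0$ in the interior of $J$.

\smallskip
\emph{The return time.} The orbit of $x_0$ is equidistributed and avoids $p$. So there are nested neighbourhoods $U_j$ shrinking to $p$ such that $\mu(U_j)\le2^{-j}$ and
$$\#\{i:\ |i|\le n,\ h^i(x_0)\in U_j\}\le2^{-j}n\qquad\text{for all }n\geq1.$$
Take continuous functions $\chi_j:S^1\to[0,1]$ supported in $U_j$, with $\chi_j(p)=1$. Put $\tau_0=1+\sum\chi_j$ and $\kappa=\int\tau_0\,d\mu<\infty$. The function $\tau_0:S^1\to[1,\infty]$ is continuous, and infinite only at $p$.

Unique ergodicity, applied to the partial sums of $\tau_0$, gives
\begin{equation}\label{e.birk}
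\sum_{i=1}^n\tau_0(h^{\pm i}(x))\ge\kappa n-o(n)\qquad\text{uniformly in }x.
\end{equation}
By the choice of the $U_j$, for $x=x_0$ both sums equal $\kappa n+o(n)$.

The orbit of $x_0$ visits each neighbourhood of $p$ with bounded gaps. So we can choose positive integers $a_k,b_k$, for $k\ge1$, such that:
\begin{itemize}
\item $h^{a_k}(I)$ and $h^{-b_k}(I)$ converge to $p$;
\item $\min(a_{k+1},b_{k+1})\ge4k\max(a_k,b_k)$;
\item the ratios $a_k/b_k$ accumulate on every positive number.
\end{itemize}
Put $D_k=\kappa\sqrt{a_{k+1}b_{k+1}}$. Let $\xi:S^1\to[0,1]$ and $\xi_\infty:S^1\to[0,\infty]$ be continuous and supported in $I$, with $\xi=1$ on $J$, and with $\xi_\infty$ infinite exactly on $J'\cup\partial J$. Define
$$\tau=\tau_0+\xi_\infty+\sum_kD_k\big(\xi\circ h^{-a_k}+\xi\circ h^{b_k}\big).$$
The sum is locally finite away from $p$, and $\tau\ge\tau_0$. Hence $\tau:S^1\to[1,\infty]$ is continuous.

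\smallskip
\emph{The flow.} Let $T=S^1\times[0,1]/(x,1)\sim(h(x),0)$. For $r\in[0,1]$ put
$$\psi_r(s)=\min\big\{1,\ r+4\,d(s,[\tfrac38,\tfrac58])\big\}.$$
The map $r\mapsto\int_0^1ds/\psi_r(s)$ is a decreasing homeomorphism from $[0,1]$ onto $[1,\infty]$. So there is a continuous function $r(x)$ for which this integral equals $\tau(x)$.

The equation $\dot s=\psi_{r(x)}(s)$ is uniformly Lipschitz in $s$, and it defines a continuous flow on $T$. A \emph{turn} from $(x,0)$ to $(x,1)$ takes time $\tau(x)$. Since $h$ is a circle homeomorphism, $n$ consecutive turns have displacement $nw+O(1)$, for a fixed $w\neq0$ in $H_1(T;\R)$.

Cut two copies $T_1,T_2$ of $T$ along the slit $J\times\{\frac12\}$ and glue them crosswise. This is a double cover of $T$, branched at the ends of the slit. Those ends are fixed points, so the flow lifts to a continuous flow in genus $2$. Attach $g-2$ handles inside a copy of the fixed rectangle $J'\times[\frac38,\frac58]$, and extend the flow by the identity.

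Let $f$ be the time-one map. Let $w_1,w_2$ be the two copies of $w$, which are linearly independent, and put $v_i=w_i/\kappa$. Denote by $A$ the set in the statement of Theorem \ref{t.counter}.

\smallskip
\emph{The inclusion $\rho(f)\subset A$.} Since $J$ is wandering, each orbit crosses the slit at most once. By \eqref{e.birk}, the orbit segments that do not cross it contribute only vectors of $[0,v_1]\cup[0,v_2]$.

Consider a segment of duration $t$ that crosses the slit. Say it makes $n$ full turns in $T_1$ before the crossing turn, and $m$ in $T_2$ after it; the opposite direction is symmetric. Its displacement is $nw_1+mw_2+O(1)$, and
\begin{equation}\label{e.time}
t\ge\kappa(n+m)+\Delta-o(n+m),\qquad\text{where }\Delta=\sum_{b_k\le n}D_k+\sum_{a_k\le m}D_k.
\end{equation}

Apart from the bounded case $n<b_1$, $m<a_1$, we claim that $\Delta\geq2\kappa\sqrt{nm}$. Let $k$ be the largest index with $b_k\le n$ or $a_k\le m$. Then $n<b_{k+1}$ and $m<a_{k+1}$. If both $b_k\le n$ and $a_k\le m$, then $\Delta\ge2D_k\ge2\kappa\sqrt{nm}$. If only one holds, say $n<b_k$, then $b_{k+1}\ge4n$, and so $\Delta\ge D_k\ge2\kappa\sqrt{nm}$.

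It follows that $t\ge\kappa(\sqrt n+\sqrt m)^2-o(t)$. Every limit $xv_1+yv_2$, with $x=\lim\kappa n/t$ and $y=\lim\kappa m/t$, therefore satisfies $\sqrt x+\sqrt y\le1$.

\smallskip
\emph{The inclusion $A\subset\rho(f)$.} Take the orbit that crosses the slit over $x_0$, with $n=b_{k+1}-1$ and $m=a_{k+1}-1$. For this orbit \eqref{e.time} is an equality up to $o(n+m)$, and $\Delta\sim2D_k\sim2\kappa\sqrt{nm}$. So its duration is $t\sim\kappa(\sqrt n+\sqrt m)^2$. By the choice of the ratios $a_k/b_k$, we obtain every point of the arc $\sqrt x+\sqrt y=1$ with $x,y>0$.

The next turn of this orbit lasts longer than $D_{k+1}$, and $D_{k+1}/t\to\infty$. We can therefore prolong the segment by any fixed multiple of $t$ while changing its displacement by $O(1)$. This gives the multiples of the previous points by any factor in $(0,1]$. As $\rho(f)$ is closed, $\rho(f)=A$.

\smallskip
\emph{Consequences.} The function $\sqrt x+\sqrt y$ is strictly concave, so the midpoint of two distinct points of the arc lies outside $A$. A convex subset of $A$ thus contains at most one point of the arc, and countably many cannot cover $A$.

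Finally, choose integers $t_k<D_k$ with $\max(a_k,b_k)=o(t_k)$. A segment of duration $t_k$ that crosses the slit has $n<b_k$ and $m<a_k$, so its displacement is $o(t_k)$. Along the times $t_k$, the sets $\{[z,F^{t_k}(z)]/t_k:z\in\D\}$ therefore accumulate only on $[0,v_1]\cup[0,v_2]$. If the full sequence converged, its limit would be $\rho(f)=A$. This completes the proof of Theorem \ref{t.counter}. \qed

\end{document}
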